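\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\q}{\mathbf{q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{Excitons of an impurity in a Fermi gas beyond the variational ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the bound states of an impurity and a hole (excitons) in the two-channel model of a Fermi gas with a narrow Feshbach resonance. They are not at the minimum of the variational ansatz used so far: for equal masses, $k_FR_*\ge3$ and any scattering length $a$, this minimum is the edge of a continuum. We prove that excitons exist instead near the Fermi energy, as long-lived states of the full many-body Hamiltonian. For equal masses and $k_FR_*\to\infty$ at fixed nonzero $k_F^2aR_*>-1$ there are infinitely many of them, in every odd partial wave if $a<0$ and in every partial wave if $a>0$. Their binding energies are of order $\epsilon_F/(k_FR_*)$. Their decay rates are of order $\epsilon_F/(k_FR_*)^2$, with a coefficient that we obtain exactly. The results allow any number of particle-hole pairs and are uniform in the volume and the ultraviolet cutoff.
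\end{abstract}

\maketitle

\section{Introduction}

A single atom moving through a sea of fermions is one of the few strongly interacting systems in which theory and experiment can be compared in detail \cite{review}. Its established quasiparticles are the polaron \cite{chevy}, the dimeron \cite{prokofev,punk} and the trimeron \cite{mathy}, in which the impurity binds zero, one or two fermions.

Lan and Lobo \cite{LL} asked whether this list extends to an impurity bound to a hole. They minimised the energy of such an exciton, dressed by one particle-hole pair, and found that it is not the ground state. From the lowest diagrams they obtained decay rates proportional to $(\Delta\omega)^{5.5}$ and $(\Delta\omega)^4$, where $\Delta\omega$ is the energy released. To our knowledge this remains the only treatment of the exciton in the two-channel model. It does not settle whether excitons exist, since a variational minimum need not be a discrete level, and the truncated space omits processes that could destroy one.

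For equal masses an impurity-hole pair is a spin flip, so excitons are relatives of the Silin modes of a polarized Fermi liquid \cite{silin}. Such modes have been studied in weak ferromagnets and atomic gases, using Landau's kinetic equation \cite{petkova,dahal} or the random phase approximation \cite{sodemann}. Rigorous work on the Fermi polaron has dealt with variational principles \cite{GL} and with the motion of an impurity in a dense gas \cite{jeblick,hoang}.

In this paper we settle the existence question for equal masses in the narrow-resonance limit, outside the window of detunings in which two atoms of the Fermi ball form a real molecule. We first show that the minimum of the ansatz of Ref.~\cite{LL} is not a bound state there (Theorem 1). We then find an infinite family of excitons at higher energy and classify them by angular momentum (Theorem 2). Finally we prove that they survive in the untruncated dynamics and compute their decay rate (Theorem 3). The ratio of binding energy to decay rate grows like $k_FR_*$.

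\section{Model}

We use the two-channel model of Refs.~\cite{LL,trefzger} in a periodic box of volume $V$. Background atoms $u$ have mass $m$, the impurity $d$ has mass $M$, and $b$ is the closed-channel molecule. Unless stated otherwise, $M=m$. In units $\hbar=2m=k_F=1$, so that $\epsilon_F=1$, the grand canonical Hamiltonian is
\begin{gather}
H=H_0+(\nu_0-\nu)\sum_\kk b^\dagger_\kk b_\kk+g(A+A^\dagger),\qquad
A=\frac1{\sqrt V}\sum_{|\kk-\kk'|\le2\Lambda}b^\dagger_{\kk+\kk'}u_\kk d_{\kk'},\\
H_0=\sum_\kk\Big[(k^2-1)u^\dagger_\kk u_\kk+k^2d^\dagger_\kk d_\kk+\big(\tfrac12k^2+\nu-1\big)b^\dagger_\kk b_\kk\Big]-E_{\rm FS}.
\end{gather}
The constant $E_{\rm FS}$ gives the Fermi sea $|{\rm FS}\rangle$ zero energy. The scattering length $a$ and the resonance length $R_*$ enter through
\begin{equation}
\lambda\equiv\frac1{k_FR_*},\qquad g^2=16\pi\lambda,\qquad
\nu=-\frac{2}{k_F^2aR_*},\qquad \nu_0=\nu+\frac{g^2\Lambda}{4\pi^2}.
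\end{equation}
The zero-range model is the limit $\Lambda\to\infty$.

We work at fixed total momentum, with one background atom removed from the sea. A basis state, or \emph{configuration}, is then specified by its excitations: holes ($q\le1$) and particles ($k>1$). A $d$-configuration contains the impurity and has one more hole than it has particles. A $b$-configuration contains the molecule and has two more. We write $A=A_h+A_p$, where $A_h$ creates a hole and $A_p$ removes a particle. Each term of $A$ changes $H_0$ by
\begin{equation}
\nu-\tfrac12|\kk-\kk'|^2. \label{gap}
\end{equation}

A function $\xi$ on the unit ball $\mathcal B$ defines an impurity-hole state of momentum $\lambda\p$ (rounded to the lattice),
\begin{equation}
\psi[\xi]=\sqrt{\frac{(2\pi)^3}{V}}\sum_{q\le1}\xi(\q)\,d^\dagger_{\q+\lambda\p}u_\q|{\rm FS}\rangle . \label{bare}
\end{equation}
As $V\to\infty$, its squared norm tends to $\int|\xi|^2d^3q$. Integrals over $\q$ and $\q'$ always run over $\mathcal B$. The ansatz of Ref.~\cite{LL} adds to (\ref{bare}) all configurations with two holes.

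\section{Energy of the exciton}

We begin with this ansatz at $\p=0$ and $V,\Lambda\to\infty$. Let $E_c$ be the infimum of its energy when $\xi=0$. The two holes are then spectators with continuous momenta, so $E_c$ is the edge of a continuum: an undressed pair plus two free holes.

\medskip\noindent\textbf{Theorem 1.} \emph{If $M=m$ and $k_FR_*\ge3$, then for every $a$ the infimum of the energy over the whole ansatz equals $E_c$. The same holds for any mass ratio once $k_FR_*$ exceeds a constant that depends only on $M/m$.}

\medskip\noindent\emph{Proof.} An impurity at rest, with a particle and two holes on the Fermi surface, has zero energy. Hence $E_c\le0$. For $E<E_c$, minimising $\langle H-E\rangle$ over the two-hole amplitudes leaves
\begin{equation}
F_E[\xi]=(1-E)\int|\xi|^2d^3q-\frac12\iint\frac{|\xi(\q)-\xi(\q')|^2}{D(P,s)}\frac{d^3q\,d^3q'}{(2\pi)^3}. \label{form}
\end{equation}
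Here $\PP=\q+\q'$, $s=E-1+q^2+q'^2<1$, and
\begin{equation}
D(P,s)=\frac{\nu+P^2/2-s}{g^2}-\Phi(P,s),\qquad
\Phi(P,s)=\int_{k>1}\frac{d^3k}{(2\pi)^3}\frac1{(\PP-\kk)^2+k^2-s}-\frac{\Lambda}{4\pi^2}.
\end{equation}
Stationarity of $F_E$ is the exciton equation of Ref.~\cite{LL}. We must show that $F_E\ge0$.

With $\alpha=2k^2-s\ge k^2$, angular integration gives
\begin{equation}
\partial_s\big[\Phi(P,s)-\Phi(0,s)\big]=\frac1{2\pi^2}\int_1^\infty k^2\left[\frac1{\alpha^2-P^2(2s-P^2)}-\frac1{\alpha^2}\right]dk .
\end{equation}
The integrand is nonpositive for $s\le0$. For $0<s<1$ it is at most $sP^2/[2k^4(k^2-s)]$, because $P^2(2s-P^2)\le\min(s^2,2sP^2)$. The difference $\Phi(P,s)-\Phi(0,s)$ vanishes as $s\to-\infty$, so
\begin{equation}
\Phi(P,s)-\Phi(0,s)\le\frac{P^2}{4\pi^2}\sum_{n\ge1}\frac1{(n+1)(2n+3)}=\frac{P^2}{2\pi^2}\Big(\frac56-\ln2\Big). \label{bubble}
\end{equation}

Since $E<E_c$, we have $D(0,E+1)\ge0$. Also $\Phi$ increases with $s$. Put $y=P^2/2+2-q^2-q'^2=2-\frac12|\q-\q'|^2$, so that $y\ge P^2/2$. Then (\ref{bubble}) gives
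\begin{equation}
D(P,s)\ge\frac y{g^2}-\big[\Phi(P,s)-\Phi(0,s)\big]\ge(1-0.72\lambda)\frac y{g^2}.
\end{equation}
The integral $\int d^3q'/y$ increases with $q$, by the argument of Eq.~(\ref{Uprime}) below. At $q=1$ it equals $2\pi\int_0^2r^2dr/(2+r)=2\pi(4\ln2-2)$. Using $|\xi(\q)-\xi(\q')|^2\le2|\xi(\q)|^2+2|\xi(\q')|^2$, we obtain
\begin{equation}
F_E[\xi]\ge\Big(1-\frac{1.97\lambda}{1-0.72\lambda}\Big)\int|\xi|^2d^3q ,
\end{equation}
and the bracket is positive for $\lambda\le1/3$.

For other masses, the first term of (\ref{form}) is at least $\min(1,m/M)\int|\xi|^2d^3q$. The integrand of $\Phi$ is at most $(M/m)|\PP-\kk|^{-2}$. For $k\ge2P$ its angular average differs from the value at $P=0$ by $O(P^2/k^4)$, uniformly in $s<1$. The region $1<k<2P$ is present only for $P>1/2$ and contributes a bounded amount. Thus (\ref{bubble}) holds with another constant, and $D\ge cP^2/g^2$ for small $g$. The second term of (\ref{form}) is then $O(g^2)\int|\xi|^2d^3q$. \hfill$\square$

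\medskip
Theorem 1 covers the equal-mass case with $k_FR_*=5$ studied in Ref.~\cite{LL}. There the variational minimum is a threshold, and nothing in the ansatz binds below it.

To find excitons we look at higher energy. For equal masses the free energy of (\ref{bare}) is $(\q+\lambda\p)^2+1-q^2=1+2\lambda\p\cdot\q+O(\lambda^2)$. The band is flat, so even a weak interaction can produce discrete levels. From now on we fix
\begin{equation}
\nu>2\quad(-1<k_F^2aR_*<0)\qquad\text{or}\qquad\nu<0\quad(a>0),
\end{equation}
which keeps (\ref{gap}) away from zero for $\kk,\kk'\in\mathcal B$. At order $g^2$ the Hamiltonian in the band is $1+\lambda L_\p$, where $L_\p=L+2\p\cdot\q$ and
\begin{equation}
(L\xi)(\q)=-\int w(\q-\q')\big[\xi(\q)-\xi(\q')\big]d^3q',\qquad
w(\mathbf r)=\frac{4/\pi^2}{2\nu-r^2}. \label{L}
\end{equation}
This has the usual form of a mean-field spin-wave operator. It is the sum of the polaron shift $U(q)=-\int w(\q-\q')d^3q'$ and an exchange operator $K$ with kernel $w$. The spectrum of $U$ is the polaron-hole continuum, and we call an eigenfunction of $L$ below this continuum an exciton.

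\medskip\noindent\textbf{Theorem 2.} \emph{The essential spectrum of $L$ is $[U(1),U(0)]$. For $\nu>2$ there is an exciton in every odd partial wave and none in any even one, and the lowest has $l=1$. For $\nu<0$ there is an exciton in every partial wave, and the lowest is $\xi={\rm const}$, with eigenvalue $0$. All exciton wave functions are continuous.}

\medskip\noindent\emph{Proof.} In both regimes $w$ increases with $r$. The divergence theorem gives
\begin{equation}
U'(q)=\oint_{|\mathbf n|=1}(\mathbf n\cdot\hat\q)\,w(\q-\mathbf n)\,dS<0 . \label{Uprime}
\end{equation}
Since $K$ is compact, the essential spectrum is the range of $U$.

Writing $w$ as a Laplace integral, we find the radial kernel of $K$ in the $l$-th partial wave:
\begin{equation}
K_l(q,q')=\frac{16}\pi\int_0^\infty d\tau\;i_l(2\tau qq')\times
\begin{cases}(-1)^l\,e^{-\tau(2\nu-q^2-q'^2)},&\nu>2,\\[2pt]
-\,e^{-\tau(2|\nu|+q^2+q'^2)},&\nu<0.\end{cases}
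\end{equation}
The modified spherical Bessel function $i_l$ has nonnegative Taylor coefficients. For $\nu>2$ and even $l$, the operator $K_l$ is therefore a sum of positive rank-one operators, and $L\ge U(1)$ in that partial wave.

In all other cases $K_l\le-c<0$ pointwise on some shell $q_0\le q,q'\le1$. Take $f(q)=1/[U(q)-U(1)+\zeta]$ on this shell and $f=0$ elsewhere. Then $I=\int fq^2dq$ diverges as $\zeta\to0^+$, because $U(q)-U(1)\le C(1-q)$. Hence
\begin{equation}
\langle f,[L-U(1)]f\rangle\le I-cI^2<0
\end{equation}
for small $\zeta$, and there is an eigenvalue below $U(1)$. This logarithm is the familiar one behind the Cooper pair and the Mahan exciton \cite{mahan}.

For $\nu>2$, the inequality $i_l\le i_1$ for $l\ge1$ puts the lowest state at $l=1$. For $\nu<0$, Eq.~(\ref{L}) shows that $L\ge0$ and that $L$ annihilates constants. Finally, an eigenfunction with eigenvalue $e<U(1)$ obeys $\xi=-K\xi/(U-e)$ and is continuous. \hfill$\square$

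\medskip
The excitons are isolated eigenvalues, so each persists in $L_\p$ for small $\p$. The $p$-wave level is explicit for large $|\nu|$ of either sign. Expanding $w$, we find for $l=1$
\begin{equation}
[L-U(1)]f=\frac4{3\pi\nu^2}\Big[(1-q^2)f-2q\int_0^1q'^3f(q')\,dq'\Big]+O(|\nu|^{-3}).
\end{equation}
The bracket has a single negative eigenvalue $-\beta$, fixed by $2\int_0^1q^4dq/(1+\beta-q^2)=1$, which gives $\beta\simeq0.198$. To leading order in $\lambda$ and then in $1/|\nu|$, the binding energy is
\begin{equation}
E_B=\frac{\beta}{3\pi}(k_Fa)^2(k_FR_*)\,\epsilon_F .
\end{equation}

\section{Many-body formulation and lifetime of the exciton}

The levels just found are embedded in a continuum of states with additional particle-hole pairs. We now show that they are nevertheless sharp. Fix $\nu$, $\p$ and $0<\varepsilon<1/2$. Limits are taken in the order $V\to\infty$, then $\lambda\to0$, and they are uniform in $\Lambda\ge\Lambda_0(\nu)$.

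\medskip\noindent\textbf{Theorem 3.} \emph{(a) For every continuous $\xi$ and every real $\tau$,}
\begin{equation}
\big\|e^{-i(H-1)\tau/\lambda}\psi[\xi]-\psi[e^{-i\tau L_\p}\xi]\big\|\to0 .
\end{equation}
\emph{(b) Let $\xi$ be continuous and normalised, with $L_\p\xi=e\xi$. Put $E=1+\lambda e$ and $\mathcal S(t)=\langle\psi[\xi],e^{-i(H-E)t}\psi[\xi]\rangle$. Then $\mathcal S(t)\to1$ uniformly for $0\le t\le\lambda^{-2+\varepsilon}$, and}
\begin{equation}
|\mathcal S(t)|^2=1-[\gamma+o(1)]\,\lambda^2t\qquad\text{\emph{uniformly for}}\quad\lambda^{-1-\varepsilon}\le t\le\lambda^{-2+\varepsilon}, \label{surv}
\end{equation}
\emph{where, with $[x]_+=\max(x,0)$,}
\begin{equation}
\gamma=\frac{\pi^2}4\iint w(\q-\q')^2\,|\xi(\q)-\xi(\q')|^2\,
\frac{\big[\,|\q+\q'||\q-\q'|+q^2+q'^2-2\,\big]_+}{|\q+\q'|}\,d^3q\,d^3q'. \label{gamma}
\end{equation}

Part (a) shows that Theorem 2 describes the true dynamics on the scale of the binding energies. Part (b) gives the decay rate $\Gamma=\gamma\,\epsilon_F/(k_FR_*)^2$. The square bracket in (\ref{gamma}) is positive for $q=1$ and almost every $\q'$, so $\gamma>0$ unless $\xi$ is constant.

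The proof constructs an approximate solution of the resolvent equation for $H$. Its tools are Feshbach elimination, used for contact interactions in Ref.~\cite{GL}, the integration of resolvents over momenta \cite{EY}, and exponential weights \cite{CT}.

We fix an integer $N\ge1+20/\varepsilon$ and, until Step 5, restrict all operators to configurations with at most $N$ holes. The restricted Hamiltonian is $H_N$. Let $E=1+\lambda e$ with any fixed real $e$, and
\begin{equation}
z=E\pm i\eta,\qquad\lambda^{2-\varepsilon}\le\eta\le\lambda^{1+\varepsilon},\qquad
u=\lambda/\sqrt\eta,\qquad\text{so that}\quad\sqrt\lambda\le u\le\lambda^{\varepsilon/2}.
\end{equation}
The sign $\lesssim$ hides a constant and a power of $\ln(1/\lambda)$. Constants may depend on $\nu,\p,e,\xi,\varepsilon,N$, but not on $\lambda,\eta,\Lambda,V$. We take $V$ large enough, given $\lambda$ and $\Lambda$, for Riemann sums to be replaced by integrals.

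\medskip\noindent\emph{Step 1: a norm bound.} For configurations $i$ and $f$, let $S$ be their common excitations, $I$ those only in $i$, and $O$ those only in $f$. Suppose that an operator obeys $|\mathcal O_{fi}|\le V^{-(|I|+|O|)/2}F(S,I,O)$. Then
\begin{equation}
\|\mathcal O\|^2\le C\sup_S\sum_{I,O}V^{-|I|-|O|}F(S,I,O)^2 . \label{HS}
\end{equation}
To see this, apply the Cauchy--Schwarz inequality first in $(I,O)$ and then in $S$. Each configuration has at most $2^{2N}$ subsets, which accounts for $C$.

\medskip\noindent\emph{Step 2: eliminating off-shell configurations.} Let $\delta=\frac14\min\{1,{\rm dist}(\nu,[0,2])\}$, and call a configuration \emph{near-shell} if $|H_0-1|\le\delta$. Its momenta are then bounded. The operator $A$ never connects two near-shell configurations. For $\nu<0$ this follows from (\ref{gap}), and for $\nu>2$ no $b$-configuration is near-shell.

Let $\Pi=\Pi_d+\Pi_b$ project on the near-shell configurations, and let $Q_b$ project on the other $b$-configurations. Let $G_d$ and $G_b$ equal $(H_0-E)^{-1}$ on the off-shell $d$- and $b$-configurations, and zero elsewhere. They are bounded by $C/\langle H_0\rangle$, where $\langle H_0\rangle=1+|H_0|$. On $b$-configurations define
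\begin{equation}
X=\frac{\Lambda}{4\pi^2}-AG_dA^\dagger .
\end{equation}
We claim that $\|X\langle H_0\rangle^{-1}\|\le C$.

By (\ref{HS}), $A_h$ and $G_dA_p^\dagger$ are bounded, the latter with $F=C/(1+k^2)$. This leaves only $\Lambda/4\pi^2-A_pG_dA_p^\dagger$ to consider. Its off-diagonal part replaces a particle $\kk$ by $\kk'$. After multiplication by $\langle H_0\rangle^{-1}$ it has $F=C(1+k^2+k'^2)^{-1}(1+k^2)^{-1}$, which is square integrable. Its diagonal part contains the sum of $(H_0-E-\nu+2\kappa^2)^{-1}$ over relative momenta $\kappa\le\Lambda$. For $\kappa$ above a constant, the summand differs from $1/(2\kappa^2)$ by at most $C\langle H_0\rangle/\kappa^4$, and the integral of $1/(2\kappa^2)$ cancels $\Lambda/4\pi^2$. The smaller momenta and the Pauli-blocked ones fill a bounded volume. This proves the claim.

The following operators are therefore well defined for small $\lambda$:
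\begin{gather}
T=\big[Q_b(H_0-E+g^2X)Q_b\big]^{-1}=G_b(1+g^2Q_bXG_b)^{-1}=G_b+O(g^2),\\
Y=gA\Pi_d+g^2Q_bX\Pi_b=O(g).
\end{gather}
For a near-shell vector $\chi$, let $J\chi$ have the $b$-component $\chi_b=\Pi_b\chi-TY\chi$ and the $d$-component $\Pi_d\chi-gG_dA^\dagger\chi_b$. Substitution gives
\begin{equation}
(H_N-E)J\chi=(h-E)\chi,\qquad h=H_0\Pi+g^2\Pi_bX\Pi_b-Y^\dagger TY. \label{lift}
\end{equation}
The operator $h$ is Hermitian. The vector $(J-1)\chi$ is off-shell and has norm at most $Cg\|\chi\|$. In operator norm,
\begin{equation}
h=H_0\Pi+g^2\big(\Pi_bX\Pi_b-\Pi_dA^\dagger G_bA\Pi_d\big)-g^3\big(\Pi_bXG_bA\Pi_d+{\rm H.c.}\big)+O(\lambda^2). \label{hexp}
\end{equation}

\medskip\noindent\emph{Step 3: structure of $h$.} Let $\PP$ now denote the momentum of the impurity or molecule. As $V\to\infty$, the diagonal part of the $g^2$ term in (\ref{hexp}) becomes $\lambda\sigma$, where
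\begin{align}
\lambda\sigma_d&=-g^2\int_{k<1}\frac{d^3k}{(2\pi)^3}\frac1{H_0-E+\nu-\frac12|\PP-\kk|^2},\\
\lambda\sigma_b&=\frac{g^2\Lambda}{4\pi^2}-g^2\int_{k>1,\,\kappa<\Lambda}\frac{d^3k}{(2\pi)^3}\frac1{H_0-E-\nu+2\kappa^2},\qquad\kappa=|\kk-\tfrac12\PP| .
\end{align}
The exception is that $\sigma_d=0$ on configurations with $N$ holes. The denominators stay away from zero. For $\nu<0$ this follows from the choice of $\delta$. For $\nu>2$ it follows from $\frac12|\PP-\kk|^2\le P^2+1\le H_0+1$. Hence $\sigma$ extends to a compactly supported function of $(H_0,\PP)$ with two derivatives bounded uniformly in $\Lambda$. We write
\begin{equation}
h=\omega+W+O(\lambda^2),\qquad\omega=H_0+\lambda\sigma,
\end{equation}
where $W$ collects the off-diagonal $g^2$ terms and the $g^3$ terms.

The $g^2$ terms of $W$ have $F\le C\lambda$. They scatter a hole, scatter a particle, or create or annihilate a pair. The $g^3$ terms have $F\le C\lambda^{3/2}$: if two of the three vertices undo each other, the sum over their bounded momentum supplies the factor $V$ needed in the definition of $F$. A $g^3$ term leading from $d$ to $b$ must remove a particle or create a hole.

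Let $\Pi_0$ project on the one-hole configurations. In $A\psi[\xi]$ the holes $\q,\q'$ have amplitude proportional to $\xi(\q)-\xi(\q')$, and the energy denominator is $\nu-\frac12|\q-\q'|^2+O(\lambda)$. Since $g^2/(\nu-\frac12r^2)=(2\pi)^3\lambda w(\mathbf r)$, we get
\begin{equation}
\Pi_0h\,\psi[\xi]=\psi[(1+\lambda L_\p)\xi]+O(\lambda^2). \label{level0}
\end{equation}

\medskip\noindent\emph{Step 4: inverting $h-z$ outside the band.} The flat band reappears whenever the excitations other than one hole carry almost no momentum, so we set such configurations aside. Put $\rho=\lambda^{3/4}$. Call a configuration \emph{degenerate} if it contains a nonempty set of equally many holes and particles whose total momentum is less than $\rho$. Let $\Pi_2$ project on the degenerate near-shell configurations, and let $\Pi_1=\Pi-\Pi_0-\Pi_2$.

If $W$ takes a nondegenerate configuration to a degenerate one, the offending set must contain an element of $O$. With the other momenta fixed, this element is confined to a bounded number of balls of radius $\rho$. By (\ref{HS}),
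\begin{equation}
\|\Pi_2h(\Pi_0+\Pi_1)\|\le C(\lambda\rho^{3/2}+\lambda^2)\le C\lambda^2 . \label{deg}
\end{equation}

Let $R=\Pi_1(\omega-z)^{-1}$, so that $|R|\le1/\eta$. Summing over the momentum $\mathbf x$ of one excitation, with the others fixed, gives
\begin{equation}
\frac1V\sum_{\mathbf x}|R|\lesssim
\begin{cases}1&\text{for a particle, or for a hole in a $b$-configuration},\\
1/\rho&\text{for a hole in a $d$-configuration}.\end{cases} \label{disp}
\end{equation}
In the first case the Hessian of $H_0$ in $\mathbf x$ is $4$, $3$ or $-1$ times the identity, so the Hessian of $\omega$ is definite. At distance $r$ from the critical point, $|\partial_r\omega|\ge cr$. Thus, within a bounded region,
\begin{equation}
{\rm vol}\{\mathbf x:|\omega-E|\le y\}\le Cy , \label{vol}
\end{equation}
and the integral of $|R|$ is at most logarithmic. In the second case $H_0=2\mathbf P_0\cdot\mathbf x+{\rm const}$, where $\mathbf P_0$ is the total momentum of the impurity and this hole. The other excitations form a nonempty set with equally many holes and particles, so $P_0\ge\rho-C\lambda$. The derivative of $\omega$ along $\mathbf P_0$ is then at least $\rho$, and (\ref{vol}) holds with $y/\rho$ on the right.

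We now apply (\ref{HS}) to $B=|R|^{1/2}(h-\omega)|R|^{1/2}$, using (\ref{disp}) on each side where it is available and $|R|\le1/\eta$ otherwise. Scattering terms contribute $\lesssim\lambda/\rho$. Pair creation, pair annihilation and the $g^3$ terms contribute $\lesssim u$. The remainder contributes $\lesssim u^2$. Hence $\|B\|\lesssim\lambda^{\varepsilon/2}$. On the range of $\Pi_1$ the phase $\mathcal U=|R|/R$ is unitary, and
\begin{equation}
\big[\Pi_1(h-z)\Pi_1\big]^{-1}=|R|^{1/2}(\mathcal U+B)^{-1}|R|^{1/2} \label{inv}
\end{equation}
is given by a convergent Neumann series.

A term of $W$ leading from $\Pi_0$ to $\Pi_1$ either creates a particle or creates a hole in a $b$-configuration. The same estimates therefore give
\begin{equation}
\big\||R|^{1/2}h\Pi_0\big\|\lesssim\lambda+\lambda^2/\sqrt\eta\lesssim\lambda . \label{source}
\end{equation}

\medskip\noindent\emph{Step 5: an approximate solution for the full Hamiltonian.} For $\psi=\psi[\xi]$ define
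\begin{equation}
v=\Pi_1h\psi,\qquad\varphi=-\big[\Pi_1(h-z)\Pi_1\big]^{-1}v,\qquad\Psi[\xi]=J(\psi+\varphi).
\end{equation}
Equations (\ref{inv}) and (\ref{source}) give
\begin{equation}
\|\Psi-\psi\|\lesssim u,\qquad\|\Pi_0h\varphi\|\lesssim\lambda^2,\qquad
|\langle v,\varphi\rangle+\langle v,Rv\rangle|\lesssim\lambda^{2+\varepsilon/2}. \label{phi}
\end{equation}

To remove the restriction to $N$ holes, let $n$ count the holes and put $\Theta=\theta^{n-1}$ with $\theta=\lambda^{-\varepsilon/10}$. Both $A$ and $X$ change $n$ by at most one, so conjugation by $\Theta$ multiplies their bounds by at most $C\theta$. The series for $T$ still converges, and $\Theta J\Theta^{-1}$ is bounded. The bounds on $W$ and on the remainder in (\ref{hexp}) grow by at most $C\theta^3$. Since $\theta^3\lambda^{\varepsilon/2}=\lambda^{\varepsilon/5}$, the series (\ref{inv}) also still converges, and $\|\Theta\Psi\|\lesssim1$. The $N$-hole component of $\Psi$ is thus $\lesssim\theta^{1-N}\le\lambda^2$. The difference $H-H_N$ acts only on this component, through the bounded operator $gA_h$.

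By (\ref{lift}), $(H_N-z)J=(h-z)\mp i\eta(J-1)$ on near-shell vectors. The $\Pi_1$ component of $(h-z)(\psi+\varphi)$ vanishes by construction. Its other components are controlled by (\ref{level0}), (\ref{deg}) and (\ref{phi}). Altogether,
\begin{equation}
(H-z)\Psi[\xi]=\psi\big[(\lambda L_\p-\lambda e\mp i\eta)\xi\big]+r,\qquad
\|r\|\lesssim\lambda^2+\eta\sqrt\lambda\lesssim\eta u\lambda^{\varepsilon/2}. \label{res}
\end{equation}

For part (a), take $e=0$ and $\eta=\lambda^{3/2}$. Then $(H-1)\Psi[\xi]=\lambda\Psi[L_\p\xi]+o(\lambda)$, uniformly along the compact family of continuous functions $e^{-i\tau'L_\p}\xi$ with $|\tau'|\le|\tau|$. Duhamel's formula and (\ref{phi}) prove (a).

\medskip\noindent\emph{Step 6: the rate.} Now let $L_\p\xi=e\xi$, normalise $\psi$, and take $z=E+i\eta$. Let $\Psi'$ and $r'$ be the vectors belonging to $\bar z$. Using (\ref{res}) for both signs, together with $\langle\psi,\Psi\rangle=1$, gives
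\begin{align}
-i\eta\langle\psi,(H-z)^{-1}\psi\rangle
&=1-\frac i\eta\langle\Psi',r\rangle+\frac i\eta\langle r',(H-z)^{-1}r\rangle\nonumber\\
&=1-\frac i\eta\langle\psi,r\rangle+o(u^2). \label{G}
\end{align}
Here $\langle\psi,r\rangle=\langle\psi,(h-E)\psi\rangle+\langle v,\varphi\rangle$. The first term is real and $O(\lambda^2)$. By (\ref{phi}), the second is $\lesssim\lambda^2$ and has imaginary part $-\eta\|Rv\|^2+o(\lambda^2)$.

The $g^3$ terms and the remainder change $|R|^{1/2}v$ only by $\lesssim\lambda^{1+\varepsilon/2}$, so we may keep just pair creation in $v$. The amplitude for holes $\q,\q'$ and a particle $\kk$ is, up to a sign,
\begin{equation}
(2\pi)^{9/2}V^{-3/2}\lambda\,[w(\q-\q')+O(\lambda)]\,[\xi(\q)-\xi(\q')].
\end{equation}
For this configuration $\omega-E=2(\kk-\q)\cdot(\kk-\q')+O(\lambda)$, where the error is $O(\lambda)$ together with two derivatives in $\kk$. For almost all $\q,\q'$, the restriction to $\Pi_1$ is immaterial as $\lambda\to0$, and
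\begin{equation}
\int_{k>1}\eta|R|^2d^3k\;\to\;\pi\int_{k>1}\delta\big(2(\kk-\q)\cdot(\kk-\q')\big)d^3k
=\frac{\pi^2}4\,\frac{\big[\,|\q+\q'||\q-\q'|+q^2+q'^2-2\,\big]_+}{|\q+\q'|}.
\end{equation}
The last integral measures the part of the sphere with diameter from $\q$ to $\q'$ that lies outside $\mathcal B$. The left side is uniformly bounded by (\ref{vol}), so dominated convergence applies. Counting each pair of holes once, we obtain $\eta\|Rv\|^2=[\gamma/2+o(1)]\lambda^2$.

Let $\mu$ be the spectral measure of $H-E$ in the state $\psi$. The left side of (\ref{G}) is $\int\eta(\eta+ix)^{-1}d\mu(x)$. Its real and imaginary parts give
\begin{equation}
\int\frac{x^2\,d\mu}{x^2+\eta^2}=\Big[\frac\gamma2+o(1)\Big]\frac{\lambda^2}\eta,\qquad
\Big|\int\frac{\eta x\,d\mu}{x^2+\eta^2}\Big|\lesssim\frac{\lambda^2}\eta . \label{mu}
\end{equation}

\medskip\noindent\emph{Step 7: time dependence.} For $t\le1/\eta$ we have $1-\cos xt\le4x^2/(x^2+\eta^2)$. Taking $\eta=\lambda^{2-\varepsilon}$ in (\ref{mu}) shows that $\mathcal S(t)\to1$.

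For (\ref{surv}), take any sequence with $\lambda\to0$ and $t$ in the stated range. Let $\mu_t$ be the distribution of $s=|x|t$ under $\mu$, and put
\begin{equation}
dm_t(s)=\frac1{\lambda^2t}\,\frac{s^2}{1+s^2}\,d\mu_t(s).
\end{equation}
We apply (\ref{mu}) with $\eta=y/t$, and with $\varepsilon/2$ in place of $\varepsilon$. For every fixed $y>0$,
\begin{equation}
\int\frac{1+s^2}{y^2+s^2}\,dm_t(s)\to\frac\gamma{2y}.
\end{equation}
Setting $y=1$ bounds the total mass of $m_t$. For $y\ge1$ we also get $m_t([y,\infty))\le\gamma/y+o(1)$, so the sequence is tight. By uniqueness of the Stieltjes transform, $m_t$ converges weakly to $(\gamma/\pi)\,ds/(1+s^2)$ on $[0,\infty)$. Testing with the bounded continuous function $(1-\cos s)(1+s^2)/s^2$ gives
\begin{equation}
1-{\rm Re}\,\mathcal S(t)=\Big[\frac\gamma\pi\int_0^\infty\frac{1-\cos s}{s^2}\,ds+o(1)\Big]\lambda^2t=\Big[\frac\gamma2+o(1)\Big]\lambda^2t .
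\end{equation}
Since $|\sin s-s/(1+s^2)|\le Cs^2/(1+s^2)$, Eq.~(\ref{mu}) also gives $|{\rm Im}\,\mathcal S(t)|\lesssim\lambda^2t$. As $\lambda^2t\le\lambda^\varepsilon$, the square of this is $o(\lambda^2t)$, and (\ref{surv}) follows. \hfill$\square$

\section{Discussion}

The excitons anticipated in Ref.~\cite{LL} do exist in the two-channel model, but at a narrow resonance they cannot be found by minimising the energy. They lie near $\epsilon_F$, whereas the variational minimum is the continuum edge $E_c\le0$. For $a<0$ all of them have odd parity. Their long lifetime does not depend on a small energy release: binding arises at order $g^2$ and decay only at order $g^4$.

The antisymmetry between the two holes, which Lan and Lobo identified as suppressing the decay, appears in (\ref{gamma}) as the factor $|\xi(\q)-\xi(\q')|^2$. For constant $\xi$ and $\p=0$ the suppression is complete, since $A\psi[1]=0$ and $\psi[1]$ is an eigenstate at every coupling. This is the known absence of a clock shift in a coherently rotated Fermi gas \cite{zwierlein}. For $a>0$ this state is the lowest exciton, and for $a<0$ it lies above the polaron-hole continuum.

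The results also bear on the question of how to excite an exciton, raised in Ref.~\cite{LL}. A uniform rf pulse creates only $\psi[1]$. A Raman pulse creates the same function $\xi=1$ at momentum $\lambda\p$. Since $L$ annihilates constants, an eigenfunction of $L_\p$ with $e\ne0$ satisfies $\int\xi\,d^3q=(2/e)\int\p\cdot\q\,\xi\,d^3q$. The lowest $p$-wave exciton has a radial function of one sign, because $K_1<0$. By Theorem 3(a), it therefore appears in the Raman spectrum with a weight proportional to $p^2$ at small $p$.

Several questions remain open. Theorems 2 and 3 concern equal masses and the limit $k_FR_*\to\infty$, and we have not determined how large $k_FR_*$ must be in practice. They exclude $0\le\nu\le2$, where (\ref{gap}) can vanish within the band. Equation (\ref{surv}) fixes the rate but stops short of $t\sim\lambda^{-2}$, so it does not prove an exponential law. Methods developed for lattice fermions at that time scale \cite{madsen} may be useful here. Finally, our results do not decide whether the ansatz has a bound state at a broad resonance.

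\end{document}
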